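\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}
\title{Prescribing the Heights of Automorphism Towers\\ in Arbitrary Forcing Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that, for any notion of forcing and above a threshold depending only on its size, the height of the automorphism tower of a ground model group can be an arbitrary function of the generic extension. Moreover, every nontrivial forcing takes the tower of a suitable group from any given height to any given nonzero height. We also answer the question of Fuchs and Hamkins on realizing equivalence relations by Souslin trees in $L$.
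\end{abstract}

\section{Introduction}

A centerless group $G$ embeds in $\Aut(G)$, which is again centerless. Iterating, and taking unions at limits, gives the \emph{automorphism tower}
$$G\le\Aut(G)\le\Aut(\Aut(G))\le\cdots.$$
Thomas \cite{Th85} proved that the tower eventually stops growing. The stage $\tau(G)$ at which it stops is its \emph{height}.

The height depends on the model of set theory in which it is computed. Thomas \cite{Th98} found a group of height $2$ whose height drops to $1$ whenever a real is added. Since outer automorphisms remain outer, a nonzero height never drops to $0$. He conjectured that every other change of height occurs for some group and some forcing. Hamkins and Thomas \cite{HT} showed that a strong form of this is consistent: for $\alpha<\lambda$ there is a group of height $\alpha$ which can be given any nonzero height below $\lambda$ by cofinality-preserving forcing. Fuchs and Hamkins \cite{FH} proved the same statement in $L$, using Souslin trees. Fuchs and L\"ucke \cite{FL} extended it to sequences of extensions and ground models, and L\"ucke \cite{Lu} obtained, consistently, a group whose possible heights are unbounded.

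In these results the forcing is designed together with the group, under a hypothesis beyond ZFC. Here we let an arbitrary forcing $\PP$ be given first, and ask how the height of a ground model group can vary over its generic extensions. One restriction is evident: the height depends on the model $V[g]$, and not on the choice of the filter $g$ generating it. Call a $\PP$-name $\dot\beta$ for an ordinal \emph{invariant} if $\dot\beta^g=\dot\beta^{g'}$ whenever $g,g'$ are $V$-generic and $V[g]=V[g']$. Apart from small values, invariance is the only restriction.

\begin{mainthm}\label{main}
Let $\PP$ be any infinite notion of forcing, and let $\dot\beta$ name an ordinal forced to be at least the ground model ordinal $(2^{|\PP|})^+$. There is a centerless group $G$ with $\Vdash_\PP\tau(\check G)=\dot\beta$ if and only if $\dot\beta$ is invariant.
\end{mainthm}

For example, take any set of forcing notions, no two of which have a generic extension in common, and assign sufficiently large ordinals to them arbitrarily. Applying the theorem to their lottery sum gives a single group with all the assigned heights. The trivial forcing may be among them.

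Behind the Main Theorem lies the fact that automorphism towers can evaluate second-order formulas, uniformly in all forcing extensions (Theorem \ref{second}). Consequently two extensions agree on the heights of all ground model groups exactly when they agree on second-order logic (Corollary \ref{logic}).

Because of its threshold, the Main Theorem does not subsume the statement of Hamkins and Thomas, where the heights are small compared with the forcing. For a single change of height no threshold is needed.

\begin{thm}\label{any}
Let $\kappa$ be an infinite cardinal, and let $\alpha$ and $\beta\geq1$ be ordinals. There is a centerless group which has height $\alpha$ in $V$ and height $\beta$ in every forcing extension containing a new subset of $\kappa$.
\end{thm}

Taking $\kappa=|\PP|$, we see that Thomas' conjecture holds in ZFC with \emph{any} atomless $\PP$ prescribed in advance. His example is the case $\kappa=\omega$, $\alpha=2$, $\beta=1$.

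Finally we settle the question with which \cite{FH} ends. A sequence $\langle T^\mu:\mu<\lambda\rangle$ of rigid $\lambda$-Souslin trees is \emph{able to realize} an equivalence relation $E$ on $\lambda$ if some cofinality-preserving, ${<}\lambda$-distributive forcing keeps the trees rigid and Souslin and makes $T^\mu\cong T^\nu$ equivalent to $\mu\mathrel E\nu$. Fuchs and Hamkins asked whether in $L$, for some $\lambda$, one sequence is able to realize every $E$. This happens at every $\lambda$ that carries a Souslin tree.

\begin{thm}\label{trees}
Assume $V=L$, and let $\lambda$ be regular, uncountable and not weakly compact. Then some $\lambda$-sequence of rigid $\lambda$-Souslin trees is able to realize every equivalence relation on $\lambda$. The realizing forcings can all be taken to be complete subalgebras of the Boolean completion of one $\lambda$-Souslin tree. For $\lambda=\omega_1$, the hypothesis $\diamondsuit$ suffices.
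\end{thm}

The three theorems are proved in Sections \ref{construction}, \ref{exact} and \ref{relations}.

\section{The Construction}\label{construction}

An \emph{extension} will mean a set-forcing extension of $V$, possibly trivial. The Main Theorem follows from the next result, in which second-order quantifiers range over the relations of the extension.

\begin{thm}\label{second}
Let $\fA$ be a structure in a finite relational language, with infinite universe $A$, and let $\varphi(v)$ be a second-order formula. There is an ordinal $\theta<|A|^+$ such that for every function $h:A\to\mathrm{Ord}$ there is a centerless group $G$ satisfying, in every extension,
$$\tau(G)=\sup\bigl(\{\theta\}\cup\{h(a):\fA\models\varphi(a)\}\bigr).$$
\end{thm}

\begin{proof}[Proof of the Main Theorem]
Invariance is clearly necessary. For the converse, let $\fA\in V$ consist of $\PP$, its dense subsets and the subsets of $\PP\times\PP$, with the order and the membership relations. Its size is $2^{|\PP|}$. If $g$ is generic, the subsets of $\PP$ in $V[g]$ are the sets $s[g]=\{q:\exists p\in g\ (p,q)\in s\}$, for $s\subseteq\PP\times\PP$ in $V$. Let $\varphi(p)$ say:
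\begin{quote}
there is a filter $g'\ni p$ meeting all the listed dense sets, such that every subset of $\PP$ is $s[g']$ for some listed $s$.
\end{quote}
In $V[g]$ this says that $p$ belongs to a $V$-generic $g'$ with $V[g']=V[g]$. Let $h(p)$ be the value of $\dot\beta$ if $p$ decides it, and $0$ otherwise. By invariance, every deciding $p$ which satisfies $\varphi$ in $V[g]$ has $h(p)=\dot\beta^g$, and $g$ contains such a $p$. Since $\theta<\dot\beta^g$, Theorem \ref{second} gives $\tau(G)=\dot\beta^g$.
\end{proof}

\begin{cor}\label{logic}
Two extensions give the same height to every centerless group of $V$ if and only if they give the same second-order theory to every structure of $V$ in a finite language.
\end{cor}

\begin{proof}
The forward direction is Theorem \ref{second}, applied to sentences and a large constant $h$. Conversely, fix $G$ and $\beta$. Take an ordinal $\nu>\beta$ so large that the towers of $G$ in both models have size at most $|\nu|$. Expand $(\nu,<)$ by $\beta$ and a copy of $G$. A second-order sentence then says that there is a continuous chain of groups which starts with $G$, passes at each step to the automorphism group, and first stops at $\beta$.
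\end{proof}

The rest of this section proves Theorem \ref{second}. We represent a set of points by a space of measures supported on it, and let those measures prevent further elements from entering a tower. This carries out a negated existential quantifier. After finitely many such steps we use the result to stop clocks.

\medskip
We work with normalizer towers, a technique due to Thomas \cite{Th85} and developed in \cite{JST,HT}. Given a subgroup $\Gamma_0\le\Gamma$, the \emph{seed}, let $\Gamma_{\alpha+1}=N_\Gamma(\Gamma_\alpha)$, and take unions at limits. The height of this tower is the least $\alpha$ with $\Gamma_\alpha=\Gamma_{\alpha+1}$. The tower in a product of two seeded groups is the product of the towers.

Our seeds will be fixed sets in $V$, while the ambient groups will be reinterpreted in each extension. A \emph{coded group} is a closed subset of a product of discrete sets, together with continuous group operations, subject to two requirements.
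\begin{itemize}
\item The discrete sets, the forbidden finite patterns, and the rules computing each coordinate of a product or inverse from finitely many coordinates all lie in $V$.
\item In every extension these data define a topological group whose open subgroups form a base at the identity.
\end{itemize}
Discrete groups of $V$ are coded. The class is closed under products indexed in $V$, and under closed subgroups and semidirect products defined by such rules. For the last point, let $U$ be an open subgroup of $M$, and choose open subgroups $U'\le M$ and $\Gamma'\le\Gamma$ with $\Gamma'\cdot U'\subseteq U$. Then $\langle\Gamma'\cdot U'\rangle\rtimes\Gamma'$ is an open subgroup of $M\rtimes\Gamma$ contained in $U\times\Gamma'$.

\begin{lem}\label{coded}
Let $\Gamma$ be a coded group and $H\le\Gamma^V$ a subgroup in $V$. There is a centerless group $G\in V$ such that, in every extension $W$, $\tau(G)$ is the height of the normalizer tower of $H$ in $\Gamma^W$.
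\end{lem}

\begin{proof}
Let $c$ be generic over $W$ for a collapse $\mathrm{Col}(\omega,\nu)$ making the code countable. In $V[c]$ the group $\Gamma$ is Polish. For each basic neighborhood $B$ of the identity form the coset space $\Gamma/\langle B\rangle$, and let $Y$ be the disjoint union of these spaces. Translation embeds $\Gamma$ as a closed subgroup of $\mathrm{Sym}(Y)$. Thus $\Gamma=\Aut(\mathfrak M)$, where the relations of $\mathfrak M$ are the orbits on finite tuples from $Y$.

Name each coset by the basic open sets it contains. By homogeneity of the collapse, $\mathfrak M$ then lies in $V$, and by Shoenfield absoluteness the same $\mathfrak M$ is obtained in $W[c]$. For the same reasons, the relations ``every member of this basic set sends $y$ to $y'$'' and ``this coset lies in this basic set'' belong to $V$. These compute a group element and its permutation of $Y$ from each other. Hence $\Gamma^W=\Aut(\mathfrak M)^W$.

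The standard coding \cite[\S4.2]{Book} turns $\mathfrak M$ into a graph with the same automorphism group in every extension. (Index the relation symbols by a well-ordered sort, which is always rigid.) By the theorem of Fried and Koll\'ar, in the form \cite[Lemma 2.5]{HT}, there is an infinite field $K\in V$ whose automorphism group is that of the graph in every extension. By \cite[Lemma 2.4]{HT}, the group $G=\mathrm{PGL}(2,K)\rtimes H$ is centerless, and its automorphism tower consists of the groups $\mathrm{PGL}(2,K)\rtimes\Gamma_\alpha$.
\end{proof}

Suppose a seeded group $\Gamma$ acts on an abelian group $M$. The \emph{series} of $M$ is given by
$$M_0=0,\qquad M_{\alpha+1}=\{m:(\gamma-1)m\in M_\alpha\text{ for all }\gamma\in\Gamma_\alpha\},$$
with unions at limits. Halevi and Kaplan \cite{HK} use such series, with a constant acting group, to obtain towers of height $\kappa^+$. For us it is essential that the acting group grows. Call the action \emph{normal} if the image of each $\Gamma_\alpha$ in $\Aut(M)$ is normal in the image of the terminal group of the tower.

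\begin{lem}\label{series}
If the action is normal, then each $M_\alpha$ is invariant under the terminal group, and the tower of $\Gamma_0$ in $M\rtimes\Gamma$ is $M_\alpha\rtimes\Gamma_\alpha$.
\end{lem}

\begin{proof}
Invariance follows by induction from $(\gamma-1)\delta m=\delta(\delta^{-1}\gamma\delta-1)m$. If $m\delta$ normalizes $M_\alpha\rtimes\Gamma_\alpha$, then $\delta\in\Gamma_{\alpha+1}$. Every such $\delta$ normalizes it, by invariance, and $m$ does so exactly when $m\in M_{\alpha+1}$.
\end{proof}

By invariance, membership in $M_{\alpha+1}$ need only be checked on generators of $\Gamma_\alpha$.

Let $\F=\F_3$. Let $C(\beta)$ be the vector space with basis $v_i$ ($i<\beta$), and let $U(\beta)$ be generated by the elementary transvections $v_j\mapsto v_j+v_i$ ($i<j$). The $\alpha$-th term of the series of $C(\beta)$ is spanned by the $v_i$ with $i<\alpha$. So $C(\beta)\rtimes U(\beta)$, with seed $U(\beta)$, has a tower of height $\beta$ which ends in the whole group. We call it the \emph{clock} of length $\beta$. Clocks let us decide when operators appear.

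\begin{lem}\label{schedule}
In $V$, let $\langle Q_\alpha\rangle$ be a continuous increasing chain of normal subgroups of a group $Q$, with $Q_t=Q$. There are a seeded discrete group $\widehat Q$ and a homomorphism $\widehat Q\to Q$ which maps each $\widehat Q_\alpha$ onto $Q_\alpha$, such that $\widehat Q_t=\widehat Q$.
\end{lem}

\begin{proof}
Let $B$ be the restricted direct product of groups indexed by pairs $(\xi,c)$, where $\xi<t$ and $c\in Q/Q_{\xi+1}$, the factor at $(\xi,c)$ being a clock of length $\xi+1$. Let $Q$ permute the factors by translation, and put $\widehat Q=B\rtimes Q$. Define $B_\alpha$ by restricting each factor whose $c$ is the trivial coset to the $\alpha$-th term of its tower. We claim that the tower of $B_0\rtimes Q_0$ is $B_\alpha\rtimes Q_\alpha$.

Let $\alpha<t$. The factors with $\xi<\alpha$ lie entirely in $B_\alpha$, and $Q_{\alpha+1}$ acts trivially on the others. Hence $B_{\alpha+1}\rtimes Q_{\alpha+1}$ normalizes $B_\alpha\rtimes Q_\alpha$. Conversely, if $bq$ normalizes this group, it normalizes $B_\alpha$. Exactly one factor with $\xi=\alpha$ is not contained in $B_\alpha$. So $q$ fixes its index, which means $q\in Q_{\alpha+1}$. Then $b$ normalizes $B_\alpha$, so $b\in B_{\alpha+1}$. Limit stages are immediate, since supports are finite.
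\end{proof}

Put $\kappa=|A|$. In the remainder of the construction, until the function $h$ appears, index sets have size at most $\kappa$ and times are ordinals below $\kappa^+$.

For an index set $I$, let $R_I$ be the ring of functions $2^I\to\F$ that depend on finitely many coordinates. This ring is the same in all extensions. The coded group $L_I=\Hom_\F(R_I,\F)$ consists of the finitely additive \emph{measures} on $2^I$. It is an $R_I$-module, by $(rm)(s)=m(rs)$. The \emph{support} of $m$ is the complement of the union of those clopen sets $K$ with $1_Km=0$. By compactness, $1_Km=0$ if and only if $K$ misses $\supp m$. We have $\supp(m\otimes m')=\supp m\times\supp m'$, and the point mass $\delta_x$ has support $\{x\}$.

Fix $R=R_I$ and $L=L_I$. A \emph{machine} consists of the following objects in $V$:
\begin{itemize}
\item a well-ordered index set $S$;
\item an $R$-algebra $\cN$, without unit, of strictly upper triangular $S\times S$ matrices over $R$, each with finitely many nonzero columns;
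\item a continuous increasing chain of ideals $\cN_\alpha$, which reaches $\cN$ at some time.
\end{itemize}
These matrices are nilpotent. So $Q=1+\cN$ is a group, with normal subgroups $Q_\alpha=1+\cN_\alpha$, and Lemma \ref{schedule} applies. For any $R$-module $E$, the group $Q$ acts on the full product $M=E^S$. The series is $M_{\alpha+1}=\{a:\cN_\alpha a\subseteq M_\alpha\}$, and its terms are $R$-submodules. Identify $S$ with an ordinal. Then
\begin{equation}\label{down}
\begin{minipage}{.85\textwidth}
if $a$ is supported below $\xi>0$ and $n\in\cN$, then $na$ is supported below some $\xi'<\xi$.
\end{minipage}
\end{equation}
By induction, the vectors supported below $\xi$ lie in $M_{\xi+1}$. In particular every series reaches $M$, by a time independent of $E$ and of the extension. We write $e_sm$ for the vector with entry $m$ at $s$ and zeros elsewhere.

A \emph{test} is a machine together with a vector $v\in R^S$ and a time $t$, all in $V$. It \emph{accepts} $m\in L$ if $vm\in(L^S)_t$. A property of measures is \emph{testable} if one test accepts exactly the measures with that property, in every extension. A test gives its answer at one moment only, but the answer can be held for as long as we wish.

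\begin{lem}\label{hold}
Given a test with time $t$, and a time $t'$, there is a machine with a last index $*$ whose series $M'_\alpha$ over $L$ satisfies the following whenever $t<\alpha\le t'$.
\begin{enumerate}
\item If the test accepts $m$, then $e_*m\in M'_\alpha$.
\item If $a\in M'_\alpha$, then the test accepts $a_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Above $S$ add new indices $i\le t'$, the last of which is $*$. Let $\mathcal K$ consist of the matrices with finitely many nonzero columns, all at new indices and all belonging to $Rv+\cN v\subseteq R^S$. Let $\mathcal T$ consist of the strictly upper triangular matrices with finitely many nonzero entries, all in new rows and columns. Put
$$\cN'_\alpha=\cN_\alpha+\mathcal K\quad(\alpha\le t),\qquad
\cN'_\alpha=\cN_\alpha+\mathcal K+\mathcal T\quad(\alpha>t).$$
We have $\cN\mathcal K\subseteq\mathcal K$ and $\mathcal K\mathcal T\subseteq\mathcal K$, while $\mathcal K^2$ and the other mixed products vanish. So this is a machine.

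Since $\mathcal K$ and $\mathcal T$ kill $L^S$, the intersection $M'_\alpha\cap L^S$ is the old term $M_\alpha$. If $vm\in M_t$, then $(Rv+\cN v)m\subseteq M_t$, so $e_*m\in M'_{t+1}$. This proves (1).

For (2), we show by induction on $\xi$ that $a_i$ is accepted whenever $a\in M'_{t+1+\xi}$ and $\xi\le i\le t'$. For $\xi=0$, apply the matrix whose only nonzero column is $v$, at $i$. This gives $va_i\in M_t$. If $a\in M'_{t+1+\xi+1}$ and $\xi<i$, a matrix unit in $\mathcal T$ gives $e_\xi a_i\in M'_{t+1+\xi}$, so $a_i$ is accepted by induction. Limit stages are immediate.
\end{proof}

\begin{lem}\label{test}
Let $\langle O_n:n\in D\rangle$ be a family of open subsets of $2^I$, coded in $V$. The property $\supp m\subseteq\bigcap_nO_n$ is testable.
\end{lem}

\begin{proof}
The property $m=0$ is tested at time $0$. If $P(m)$ is testable, then so is $P(rm)$ for $r\in R$: replace $v$ by $rv$.

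To combine machines $\cN^j$, take the ordered sum of their index sets and the direct sum of their algebras and ideals. The module is then the product of the modules $M^j$. By induction, the $\alpha$-th term of its series meets $M^j$ in $M^j_\alpha$, and for successor $\alpha$ it equals $\prod_jM^j_\alpha$. When combining machines from Lemma \ref{hold}, we use the vector $v$ with entry $1$ at each last index $*_j$ and $0$ elsewhere.

\emph{Conjunctions are testable.} Hold all the given tests until a common successor time later than their own times, and combine them.

\emph{Increasing unions are testable.} Let $P_j$ ($j<\ell$) be an increasing sequence of testable properties, of limit length $\ell<\kappa^+$. Choose $t$ above the times of their tests. Recursively choose $\rho_j\geq t$ larger than all $\theta_i$ with $i<j$, and hold the $j$-th test until $\rho_j$. Then let $\theta_j>\rho_j$ be a successor time at which the series of the resulting machine has reached its whole module. Combine these machines, and use the time $t^*=\sup_j\theta_j=\sup_j\rho_j$.

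If $P_j(m)$ holds, then $vm$ has entered by time $\theta_j$: the components $i\le j$ are full by then, and the components $i>j$ accept $m$. Conversely, if $vm$ has entered by time $t^*$, then it has entered by some successor time $\alpha$ with $t\le\alpha<t^*$. Choose $j$ with $\rho_j\geq\alpha$. Lemma \ref{hold}(2) gives $P_j(m)$.

Now let $O=\bigcup_{j<\ell}K_j$, with each $K_j$ clopen, and let $P_j(m)$ say that $\supp m\subseteq\bigcup_{i<j}K_i$. Then $P_0(m)$ says $m=0$, and $P_{j+1}(m)$ is equivalent to $P_j((1-1_{K_j})m)$. At limit $j$, compactness shows that $P_j$ is the union of the earlier properties. So $P_\ell$ is testable by induction. Finally take the conjunction over $n$.
\end{proof}

We now describe how a tower represents a definable set $\cZ\subseteq2^J$, which may vary with the extension. A \emph{device} consists of a seeded coded group $\Gamma$, a coded $\F$-vector space $M$ with a continuous linear action of $\Gamma$, a continuous linear map $\pi:M\to L_J$ satisfying $\pi(\gamma m)=\pi(m)$, and a time $T$. All of these are coded in $V$. We require that in every extension the action is normal and both $\Gamma_\alpha$ and $M_\alpha$ are constant for $\alpha\geq T$. Write $Z=\pi(M_T)$. The device \emph{computes} $\cZ$ if, in every extension,
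\begin{equation}\label{compute}
\delta_w\in Z\ \text{ for all }w\in\cZ,\qquad \supp z\subseteq\cZ\ \text{ for all }z\in Z.
\end{equation}
For instance, the trivial group acting on $\F=L_\emptyset$ computes the one-point space.

Given a device and a successor time $t>T$, apply Lemma \ref{schedule} to a group $\Sigma=\{1,\sigma\}$, with $\sigma$ first appearing in $\Sigma_t$. Let $\sigma$ act on $M$ by $-1$, and put
$$\Lambda=M\rtimes(\Gamma\times\widehat\Sigma).$$
As $\sigma$ appears after the series of $M$ has stopped, that series is unchanged. By Lemma \ref{series}, the tower of $\Lambda$ is $M_\alpha\rtimes(\Gamma_\alpha\times\widehat\Sigma_\alpha)$, and it is constant from $t$ on. The map $\pi$ induces a homomorphism $\Lambda\to L_J\rtimes\Sigma$. The image of $\Lambda_\alpha$ is a subspace of $Z$ for $\alpha<t$, and is $Z\rtimes\Sigma$ for $\alpha\geq t$.

Suppose next that $Q$, with a chain $Q_\alpha$ as in Lemma \ref{schedule}, acts linearly on $\F$-spaces $N^+$ and $N^-$. Suppose that $(z,a)\mapsto z*a$ is a bilinear map $L_J\times N^+\to N^-$ commuting with $Q$. Then $\Lambda\times\widehat Q$ acts on $N=N^+\oplus N^-$, through $Q$ and the formulas
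$$z\cdot(a,b)=(a,\,b+z*a),\qquad\sigma\cdot(a,b)=(a,-b).$$

\begin{lem}[Blocking Lemma]\label{block}
This action is normal, and its series splits as $N_\alpha=N^+_\alpha\oplus N^-_\alpha$. Up to time $t$, the series $N^-_\alpha$ is the one determined by $\widehat Q$ alone, and afterwards it is constant. The subspace
$$D^+=\{a\in N^+:z*a\in N^-_t\text{ for all }z\in Z\}$$
is $Q$-invariant and contains every $N^+_\alpha$. For $\alpha\geq t$,
$$N^+_{\alpha+1}=\{a\in D^+:(q-1)a\in N^+_\alpha\text{ for all }q\in Q_\alpha\}.$$
\end{lem}

\begin{proof}
The terminal group acts through $(Z\rtimes\Sigma)\times Q$. Every subspace of $Z$ is normal in this group, as are $Z\rtimes\Sigma$ and $Q_\alpha$. So the action is normal, and each $N_\alpha$ is invariant under $Z$, $\sigma$ and $Q$. Invariance under $\sigma$ gives the splitting.

The group $Z$ acts trivially on $N^-$, so only $Q$ matters there before time $t$. From time $t$ on, the equation $(\sigma-1)b=b$ prevents any new $b\in N^-$ from entering. If $a\in N^+_\alpha$ and $z\in Z$, then $z*a=z\cdot a-a\in N^-_\alpha\subseteq N^-_t$, so $a\in D^+$. The subspace $D^+$ is $Q$-invariant because $N^-_t$ is. The final formula is the definition of the series, checked on generators.
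\end{proof}

\begin{lem}\label{quantifier}
Suppose a device computes $\cZ\subseteq2^J$, and $\langle O_n:n\in D\rangle$ is a family of open subsets of $2^I\times2^J$ coded in $V$. Then a device computes
$$\cY=\{x\in2^I:(x,w)\in O_n\text{ for all }w\in\cZ\text{ and }n\in D\}.$$
\end{lem}

\begin{proof}
Let $R=R_{I\sqcup J}=R_I\otimes R_J$. Put $E^-=L_{I\sqcup J}$ and $E^+=\Hom_\F(R_I,R_J)$, the latter with the topology of pointwise convergence. Make $E^+$ an $R$-module by $((r\otimes s)f)(r')=s\,f(rr')$. For $z\in L_J$ define
$$z*f\in E^-,\qquad(z*f)(r\otimes s)=z\bigl(f(r)\,s\bigr).$$
This is jointly continuous, and $R$-linear in $f$. Regard $L_I$ as the subspace of $E^+$ consisting of the maps with constant functions as values. Then $z*x=x\otimes z$ for $x\in L_I$.

By Lemma \ref{test}, there is a test for the property $\supp m\subseteq\bigcap_nO_n$. Choose a successor $t$ above both $T$ and the time of this test. Hold the test until $t$, obtaining a machine with index set $S$, last index $*$ and group $Q$. Apply the Blocking Lemma, with the coordinatewise bilinear map, to
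$$N^-=(E^-)^S,\qquad N^+=\{a\in(E^+)^S:a_*\in L_I\}.$$
The group $Q$ does not change the last coordinate. Hence it preserves $N^+$, and $\pi'(a,b)=a_*$ is an invariant continuous linear map $N\to L_I$.

By (\ref{down}) and the last formula of the Blocking Lemma, the elements of $D^+$ supported below $\xi$ lie in $N^+_{t+\xi+1}$. So the series stops at $D^+\oplus N^-_t$, by a time fixed in $V$. Thus $\Lambda\times\widehat Q$, $N$ and $\pi'$ form a device.

It remains to verify (\ref{compute}). If $a\in D^+$ and $w\in\cZ$, then $\delta_w*a\in N^-_t$. By Lemma \ref{hold}(2), the test accepts $a_*\otimes\delta_w$. As $w$ was arbitrary, $\supp a_*\subseteq\cY$. Conversely, let $y\in\cY$ and $a=e_*\delta_y$. For $z\in Z$, the support $\{y\}\times\supp z$ of $\delta_y\otimes z$ lies in every $O_n$. By Lemma \ref{hold}(1), $z*a\in N^-_t$. Hence $a\in D^+$ and $\pi'(a,0)=\delta_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
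Identify tuples of relations on $A$ with points of $2^I$, where $I$ is a finite disjoint union of powers of $A$. A formula $\forall\bar u\,\exists\bar v\,\chi$, with $\chi$ quantifier-free and with free relation variables, defines an intersection of open sets coded in $V$. Lemma \ref{quantifier}, with $J=\emptyset$, computes it.

If $\cZ\subseteq2^{I\sqcup I'}$ is computed by a device, then so is the complement of its projection to $2^I$: use the single open set $\{(x,w):x\ne w\rest I\}$. Taking $I'=\emptyset$ gives complements, and hence also projections. By the prenex and Skolem normal forms, every second-order formula is equivalent to a string of relation quantifiers followed by a formula $\forall\bar u\,\exists\bar v\,\chi$. So finitely many applications of the lemma give a device, with time $T<\kappa^+$, computing
$$\cZ=\{w\in2^A:\fA\models\neg\varphi(a)\text{ whenever }w(a)=1\}.$$
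Let $r_a\in R_A$ be the indicator function of $\{w:w(a)=1\}$. By (\ref{compute}), $\varphi(a)$ holds if and only if $z(r_a)=0$ for all $z\in Z$.

Put $t=T+1$ and $\theta=t+t$. Given $h$, let $N^+$ and $N^-$ both be the discrete space $\bigoplus_{a\in A}C(h(a))$. Let $Q=\bigoplus_aU(h(a))$, with all of $Q$ in the seed. Define $z*c=z(r_a)c$ for $c$ in the summand indexed by $a$. Apply the Blocking Lemma, whose proof puts no bound on the size of $N$ or $Q$. The series is the direct sum of the series for the separate $a$.

The part in $N^-$ stops by time $t$. If $\varphi(a)$ holds, then $\Lambda$ acts trivially on the $a$-summand of $N^+$, whose series therefore grows for exactly $h(a)$ steps. If $\varphi(a)$ fails, then $D^+$ meets this summand in the span of the $v_i$ with $i<t$, and all of these have entered by time $t+t$.

Finally, take the direct product of $N\rtimes(\Lambda\times Q)$ with a clock of length $\theta$. In every extension the resulting coded group has a tower of the required height. Lemma \ref{coded} completes the proof.
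\end{proof}

\section{Changing one height into another}\label{exact}

We prove Theorem \ref{any}. Call an extension \emph{new} if it has a subset of $\kappa$ that is not in $V$. The first step is a group which is trivial in $V$ and detects every new extension.

\begin{lem}\label{detect}
There are a coded $\F_2$-vector space $Z$ and a coded continuous homomorphism $\varepsilon:Z\to\F_2$ such that $Z^V=0$, while $\varepsilon\ne0$ in every new extension.
\end{lem}

\begin{proof}
An element of $Z$ assigns to each limit ordinal $\mu\le\kappa$ and each $\xi<\mu$ a finite formal sum $m^\mu_\xi$, over $\F_2$, of elements of $(2^\xi)^V$. We require the following.
\begin{enumerate}
\item If $\xi<\eta<\mu$, then restricting sequences to $\xi$ sends $m^\mu_\eta$ to $m^\mu_\xi$.
\item For each $r\in(2^\mu)^V$, the set of $\xi$ such that $r\rest\xi$ occurs in $m^\mu_\xi$ is bounded in $\mu$ and belongs to $V$.
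\item Only finitely many $m^\mu_0$ are nonzero.
\end{enumerate}
Record the sets in (2), and the finite set in (3), as further discrete coordinates. Then $Z$ is a coded group, and $\varepsilon(m)=\sum_\mu m^\mu_0\in\F_2$ is continuous.

Work in $V$, and suppose some $m^\mu_\xi\ne0$. By (1), every node that occurs has an extension occurring on each higher level. If $\mu$ has cofinality $\omega$, this produces an $r\in2^\mu$ whose restrictions occur cofinally often. Otherwise the finite number of nodes on a level is nondecreasing, hence eventually constant. The extensions are then eventually unique, and again we get such an $r$. This contradicts (2), so $Z^V=0$.

In a new extension, let $\mu$ be least such that some $x\in2^\mu$ is not in $V$. Then $\mu\le\kappa$ is a limit ordinal. Put $m^\mu_\xi=x\rest\xi$, and let all other sums be zero. Each set in (2) is a proper initial segment of $\mu$ or is empty, so $m\in Z$ and $\varepsilon(m)=1$.
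\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
We build one coded group that lowers the height and another that raises it.

The first is $C(\alpha)\rtimes(U(\alpha)\times Z)$, with seed $U(\alpha)$, where $z$ acts on $C(\alpha)$ as $(-1)^{\varepsilon(z)}$. In $V$ this is a clock, of height $\alpha$. In a new extension all of $Z$ enters at the first step. The operator $-1$ then stops the series of $C(\alpha)$, so the height is $1$.

For the second, write $\beta=1+\gamma$. We may assume $\gamma>0$. Let $\Delta$ be the group of upper unitriangular $\gamma\times\gamma$ matrices $d$ over $\F_2$ such that each row and each column of $d$ and of $d^{-1}$ has finitely many nonzero entries. Listing these rows and columns makes $\Delta$ a coded group. It acts continuously on the full products $Z^\gamma$ and $Z^{\gamma\times\gamma}$ by left multiplication. Applying $\varepsilon$ entrywise, put
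$$\Gamma=\{(n,d)\in Z^{\gamma\times\gamma}\rtimes\Delta:\varepsilon(n)=d-1\}.$$
This is a closed subgroup, since $(d-1)+d(d'-1)=dd'-1$. It is trivial in $V$, and maps onto $\Delta$ in every new extension.

Let $\Gamma$ act diagonally, through $\Delta$, on $M=Z^\gamma\oplus Z^\gamma$. Let $j$ be the involution $(a,b)\mapsto(a,a+b)$. Our second group is $M\rtimes(\Gamma\times\langle j\rangle)$, with seed $\langle j\rangle$. In $V$ it equals its seed, so its height is $0$.

In a new extension, $\Gamma$ enters at the first step and $M_1=0\oplus Z^\gamma$. We claim that
$$M_{1+\xi}=X_\xi\oplus Z^\gamma,$$
where $X_\xi$ consists of the vectors with finite support contained in $\xi$. For the induction step, we must see that $a\in X_{\xi+1}$ exactly when $(d-1)a\in X_\xi$ for all $d\in\Delta$. The forward direction holds because columns are finite. If $a_i\ne0$ for some $i>\xi$, an elementary matrix $d$ gives $(d-1)a=e_\xi a_i\notin X_\xi$. If $a$ has infinite support, choose $i_0<i_1<\cdots$ in that support, and let $d-1$ have ones exactly at the positions $(i_{2k},i_{2k+1})$. Then $d=d^{-1}\in\Delta$, and $(d-1)a$ has infinite support. This proves the claim. By Lemma \ref{series}, the height is $1+\gamma=\beta$.

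The product of the two groups has height $\alpha$ in $V$ and height $\beta$ in every new extension. (If $\beta=1$, use the first group alone.) Apply Lemma \ref{coded}.
\end{proof}

\section{Realizing equivalence relations}\label{relations}

We prove Theorem \ref{trees}. As in \cite{FH}, the isomorphisms will be translations by generic binary sequences. There the sequences come from a product of controller trees, whose size limits the relations that can be realized. We shall add all of them with a single tree $S$, and realize the relations in intermediate models.

We use the microscopic method of Brodsky and Rinot. By \cite[Corollary 1.10]{BR}, under either hypothesis of the theorem, $\diamondsuit(\lambda)$ holds and there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\lambda$, with these properties:
\begin{itemize}
\item $C_\beta=C_\alpha\cap\beta$ whenever $\beta$ is a limit point of $C_\alpha$;
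\item for any cofinal sets $A_i\subseteq\lambda$ ($i<\lambda$), there are stationarily many $\alpha$ such that, for every $i<\alpha$, the set $A_i$ contains successor points of $C_\alpha$ cofinally in $\alpha$.
\end{itemize}
Fix a well-order of $H_\lambda$, and write $H_\lambda$ as a continuous increasing union of sets $N_\beta$ of size less than $\lambda$. By $\diamondsuit(\lambda)$, choose sets $\Omega_\beta$ such that every $\Omega\subseteq H_\lambda$ satisfies $\Omega\cap N_\beta=\Omega_\beta$ for stationarily many $\beta$.

Binary sequences are added coordinatewise modulo $2$. An \emph{edge} is a pair $e=\{\mu,\nu\}\in[\lambda]^2$, also written $\mu\nu$. The \emph{boundary} $\partial$ of a finite list of edges is the formal sum modulo $2$ of their endpoints. Thus $\partial(\mu\nu)=[\mu]+[\nu]$.

We construct normal trees $T^\mu\subseteq2^{<\lambda}$ and $S$, with levels of size less than $\lambda$. A node on level $\alpha$ of $S$ is a function $[\alpha]^2\to2^\alpha$, tagged with $\alpha$. These nodes are ordered by extension on each edge. We maintain three conditions.
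\begin{enumerate}
\item[(a)] $T^\mu(\alpha)=T^0(\alpha)$ for $\mu\geq\alpha$.
\item[(b)] If $s,s'\in S(\alpha)$, then replacing one value $s(e)$ by $s'(e)$ gives a node of $S(\alpha)$.
\item[(c)] $T^\mu(\alpha)+s(\mu\nu)=T^\nu(\alpha)$ for $s\in S(\alpha)$ and distinct $\mu,\nu<\alpha$.
\end{enumerate}
It follows from (c) that $\sum_ks_k(e_k)$ translates $T^\mu(\alpha)$ onto $T^\nu(\alpha)$ whenever the list of the $e_k$ has boundary $[\mu]+[\nu]$. Indeed, the list splits into a path and cycles. Each cycle preserves one of the levels $T^\xi(\alpha)$, and hence all of them, since they are translates of each other.

At a successor level $\alpha+1$, give every node of every $T^\mu(\alpha)$ both immediate successors. For each new edge $\mu\alpha$, fix a sequence translating $T^\mu(\alpha)$ onto $T^0(\alpha)=T^\alpha(\alpha)$; one exists by (c). To extend $s\in S(\alpha)$, adjoin these sequences as its values on the new edges, and then append one bit to each value. Allow all choices in which only finitely many of the appended bits are $1$.

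At a limit level $\alpha$, regard each lower node of $T^0$ or $S$ as a \emph{label}. For each label $w$ we choose a cofinal branch above $w$, its \emph{thread}, by recursion along the points of $C_\alpha$ above its height. At a point $\beta$ that is not a limit point of $C_\alpha$, we normally take the least extension on level $\beta$ of the node reached so far.

There is one exception. Suppose that $\beta$ has a predecessor $\beta^-$ in $C_\alpha$ and that $\Omega_\beta=\{\bar w\}\times D$, where $\bar w$ is a finite list of distinct labels of height below $\beta^-$. Suppose also that the tuple of their current nodes has a coordinatewise extension in $D$ of height below $\beta$. For these labels, take the least tuple on level $\beta$ that passes through such an extension.

At a limit point $\beta$ of $C_\alpha$, take unions. Since $C_\beta=C_\alpha\cap\beta$, the result is the thread already chosen for that label at stage $\beta$. Threads will always be put into their trees, so the recursion can continue.

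Write $b_x$ for the thread of $x\in T^0$ and $d_y$ for that of $y\in S$. Let $S(\alpha)$ consist of the functions obtained from some $d_y$ by replacing finitely many values $d_y(e)$ with values $d_{y'}(e)$. For $\mu<\alpha$, put
$$T^\mu(\alpha)=\Bigl\{b_x+\sum_{k<n}d_{y_k}(e_k):\ \partial(e_0,\dots,e_{n-1})=[0]+[\mu]\Bigr\},$$
where the edges lie in $[\alpha]^2$. Define the remaining levels by (a). Conditions (b) and (c) on lower levels show that these are branches through the earlier trees, and that they cover those trees. Conditions (a)--(c) continue to hold. This completes the construction.

A \emph{requirement} is a finite list $\bar w$ of distinct labels together with a set $D$ of tuples which is dense above $\bar w$. Here a tuple assigns to each label a node of the corresponding tree, all these nodes having the same height.

\begin{lem}\label{generic}
Given requirements $(\bar w_i,D_i)$ for $i<\lambda$, there are stationarily many $\alpha$ such that, for every $i<\alpha$, the threads of $\bar w_i$ at stage $\alpha$ pass through a tuple in $D_i$.
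\end{lem}

\begin{proof}
Let $A_i$ consist of those $\beta$ at which $\Omega_\beta$ correctly guesses $\{\bar w_i\}\times D_i$, and at which every tuple above $\bar w_i$ of height below $\beta$ has an extension of height below $\beta$ in the guessed part of $D_i$. This set is stationary. Take $\alpha$ as in the second property of the clubs, and above the heights of $\bar w_i$ for all $i<\alpha$. At any sufficiently high successor point of $C_\alpha$ in $A_i$, the exceptional step meets $D_i$.
\end{proof}

Every node on a limit level is the value, on the threads, of a finite \emph{term} in labels. A $T^\mu$-term has the form $x+\sum_ky_k(e_k)$, with the boundary condition above and with the pairs $(y_k,e_k)$ distinct. An $S$-term is a label $y$ with its values at distinct edges $e_j$ replaced by those of labels $y_j\ne y$. Terms can be evaluated on any sufficiently high tuple. In applying Lemma \ref{generic} to families indexed by terms, we use that for club many $\alpha$ all terms involving only labels and vertices below $\alpha$ have index below $\alpha$.

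\begin{lem}\label{souslin}
For each $\mu$, the levelwise product $S\otimes T^\mu$ is $\lambda$-Souslin.
\end{lem}

\begin{proof}
Fix a maximal antichain, an $S$-term and a $T^\mu$-term. We show that the tuples at which the pair of values lies above the antichain are dense. Given a tuple, extend its pair of values to some $(s',t')$ above the antichain, and extend the nodes of all $S$-labels to that height.

Using (b), change the value of $y_j$ at $e_j$ to $s'(e_j)$, for each $j$. Change the node of $y$ to $s'$, except that its values at the $e_j$ are kept. These nodes still extend the original ones, and the $S$-term now has value $s'$. Finally assign to $x$ the node $t'+\sum_ky_k(e_k)$, evaluated at the new nodes. By (c) it lies in $T^0$, and it gives the other term the value $t'$.

By Lemma \ref{generic}, some entire level lies above the antichain. So all antichains have size less than $\lambda$. Since the tree splits, it also has no cofinal branch.
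\end{proof}

In particular $S$ is Souslin, and each $T^\mu$ remains Souslin after forcing with $S$. A generic branch $g$ of $S$ determines sequences $g_e\in2^\lambda$. For a finite set $F$ of edges, put $g_F=\sum_{e\in F}g_e$.

\begin{lem}\label{branches}
If $b$ is $T^\mu$-generic over $V[g]$, then every cofinal branch of $T^\nu$ in $V[g][b]$ is $b+g_F$ for some finite $F$ with $\partial F=[\mu]+[\nu]$.
\end{lem}

\begin{proof}
Suppose that $(s,t)\in S\otimes T^\mu$, of height above $\mu$ and $\nu$, forces that $\dot c$ is a counterexample. Use the labels $y=s$ and $x=t+s(0\mu)$, and the term $p=x+y(0\mu)$. If $\mu=0$, omit the summands involving $0\mu$. For each $T^\nu$-term $q$, consider the tuples at which the value of $(y,p)$ forces that $\dot c$ does not extend the value of $q$. We show that these are dense. Note that any extension of the value of $(y,p)$ can be realized by extending the nodes of $x$ and $y$.

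If $q$ uses no labels other than $x$ and $y$, then $q=p+\sum_{e\in F}y(e)$ for some $F$ with boundary $[\mu]+[\nu]$. Since $\dot c\ne b+g_F$ is forced, we can extend $(y,p)$ to decide a disagreement.

Otherwise, start with a sufficiently high tuple, of height $\xi$. Extend the nodes of $x$ and $y$ so that $(y,p)$ decides the bit $\dot c(\xi)$. In extending the other labels to level $\xi+1$, we can change a single bit that enters $q$ exactly once. So we can make $q$ disagree with $\dot c$ at $\xi$, and then extend these labels to the common height.

By Lemma \ref{generic}, at some stage $\alpha$ the value of $(y,p)$ on the threads extends $(s,t)$ and forces that $\dot c$ avoids every node of $T^\nu(\alpha)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Given $E$, let $I$ be a forest on $\lambda$ whose components are the $E$-classes. Put $W=V[\langle g_e:e\in I\rangle]$. This is the extension by a complete subalgebra of the Boolean completion of $S$. That subalgebra is $\lambda$-c.c.\ and ${<}\lambda$-distributive, so it preserves cofinalities. The trees $T^\mu$ are Souslin in $W$, because they are Souslin in $V[g]$. By (c), translation by $g_e$ is an isomorphism between the trees at the endpoints of $e$. Hence $E$-equivalent trees are isomorphic in $W$.

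For any edge $e$, condition (b) shows that $S$ is eventually the levelwise product of the tree of its values at $e$ and the tree of its other values. The first factor splits. Therefore
\begin{equation}\label{independent}
g_e\notin V[\langle g_{e'}:e'\ne e\rangle].
\end{equation}

Now let $f\in W$ be an isomorphism from $T^\mu$ to $T^\nu$. Apply Lemma \ref{branches} to the image under $f$ of a generic branch. We find that above densely many nodes of $T^\mu$, the map $f$ is translation by some $g_F$ with $\partial F=[\mu]+[\nu]$. Each such $g_F$ can be read from $f$, and so lies in $W$. If $F$ contained an edge $e\notin I$, then $g_e=g_F+g_{F\setminus\{e\}}$ would contradict (\ref{independent}). Thus $F\subseteq I$, and consequently $\mu\mathrel E\nu$.

If $\mu=\nu$, then $F$ is empty, because $I$ is a forest. So $f$ fixes a dense set of nodes and is the identity. Thus the trees are rigid in $W$. Taking $I=\emptyset$ shows that they are rigid in $V$ as well.
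\end{proof}

Theorem \ref{any} allows heights of every size, but prescribes only one change. The Main Theorem prescribes the whole pattern, above a threshold which comes from the time spent in Lemma \ref{test}. We have not determined whether that cost is necessary.

\begin{question}
Can the threshold in the Main Theorem be replaced by an ordinal independent of $\PP$?
\end{question}

\begin{thebibliography}{Th98}

\bibitem[BR17]{BR} A.~M. Brodsky and A.~Rinot, \textsl{A microscopic approach to Souslin-tree constructions, Part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1949--2007. arXiv:1601.01821.

\bibitem[FH08]{FH} G.~Fuchs and J.~D. Hamkins, \textsl{Changing the heights of automorphism towers by forcing with Souslin trees over $L$}, J. Symbolic Logic \textbf{73} (2008), 614--633.

\bibitem[FL12]{FL} G.~Fuchs and P.~L\"ucke, \textsl{Iteratively changing the heights of automorphism towers}, Notre Dame J. Formal Logic \textbf{53} (2012), 155--174.

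\bibitem[HK26]{HK} Y.~Halevi and I.~Kaplan, \textsl{An automorphism tower of length $\kappa^+$}, arXiv:2609.12010.

\bibitem[HT00]{HT} J.~D. Hamkins and S.~Thomas, \textsl{Changing the heights of automorphism towers}, Ann. Pure Appl. Logic \textbf{102} (2000), 139--157. arXiv:math/9703204.

\bibitem[JST99]{JST} W.~Just, S.~Shelah and S.~Thomas, \textsl{The automorphism tower problem revisited}, Adv. Math. \textbf{148} (1999), 243--265.

\bibitem[L\"u]{Lu} P.~L\"ucke, \textsl{Groups with unbounded potential automorphism tower heights}, manuscript.

\bibitem[Tho]{Book} S.~Thomas, \textsl{The Automorphism Tower Problem}, book manuscript, Rutgers University.

\bibitem[Th85]{Th85} S.~Thomas, \textsl{The automorphism tower problem}, Proc. Amer. Math. Soc. \textbf{95} (1985), 166--168.

\bibitem[Th98]{Th98} S.~Thomas, \textsl{The automorphism tower problem II}, Israel J. Math. \textbf{103} (1998), 93--109.

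\end{thebibliography}
\end{document}
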